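# Non-existence of a single smooth trapping horizon through a Black Hole coalescence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical trapping horizon framework has suggested that the individual and common horizons of a black hole binary are cuts of one smooth worldtube of marginally outer trapped surfaces (MOTS). Numerical studies have not found such a worldtube in the data and slicings examined. We prove that it exists in no spacetime and for no slicing. A connected smooth, or merely Lipschitz, MOTS-worldtube has at most two ends, and its two-sided MOTS all have the same topology. If its singular times are isolated, it suffices that it be locally a continuous graph. No symmetry, stability, genericity, energy condition or field equation is assumed, so sequences of initial data are also covered. The theorem holds up to spacetime dimension eight, and the curvature estimate behind it fails in dimension nine. A local obstruction to the meeting of three horizons holds in every dimension and needs only a bounded expansion.

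## Problem and antecedents

We ask whether the horizons of two coalescing black holes can be joined to that of the remnant by a regular hypersurface. A MOTS in a slice $\Sigma_t$ with data $(\gamma_{ij},K_{ij})$ is a closed surface with a unit normal $s^i$ such that
$$\theta_+=H+K_{ij}s^is^j-K=0,\qquad H=D_is^i .$$
A binary starts with two MOTS, $\mathcal S_1$ and $\mathcal S_2$. Later a common MOTS appears and separates into an outer branch $\mathcal S_{co}$ and an inner branch $\mathcal S_{ci}$. Hayward [1] conjectured that the inner branch joins the original horizons, for instance after pinching into two spheres, so that all of them form a single trapping horizon $\mathcal H$. Such a worldtube would be a pair of pants, with ends $\mathcal S_1$, $\mathcal S_2$ and $\mathcal S_{co}$.

Jaramillo, Ansorg and Vasset [2] tested the smooth version of this picture on axisymmetric sequences of Bowen–York data. They saw neither a pinching of $\mathcal S_{ci}$ nor a fusion of $\mathcal S_1$ with $\mathcal S_2$. They then asked which conditions on the slicing would guarantee a single smooth worldtube.

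Simulations show that the original horizons can overlap [3]. In head-on collisions $\mathcal S_{ci}$ reaches $\mathcal S_1\cup\mathcal S_2$ through a cusp and then self-intersects [4, 5], and further MOTS are created and annihilated in pairs [6]. Mergers have also been studied in analytic initial data [7]. These works concern particular data and slicings. The general theory treats the evolution and bifurcations of a given smooth MOTS [8–10], and bounds the curvature of stable MOTS [11], whereas $\mathcal S_{ci}$ is unstable. To our knowledge, nothing so far excludes a smooth junction for other data or a better slicing.

We show that no such junction exists (Theorem 1). A nondegenerate saddle of $t|_{\mathcal H}$ is easy to exclude, since the nearby cuts have unbounded mean curvature. The difficulty is that $\mathcal H$ could be tangent to the slicing to infinite order and on a complicated set, or could have creases. Some degenerate tangencies do occur, at the Apparent Horizon jumps [9].

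Our arguments adapt ideas from minimal surface theory. Minimal foliations and laminations were studied by Solomon [12] and Backus [13], and Eichmair [14] used almost-minimizing properties for MOTS. The integration by parts in Lemma 1 is that of Galloway and Schoen [15]. In the present problem each surface solves the MOTS equation for different data, and neither a foliation nor stability is given.

## Methodology

Let $M$ have dimension $n+1\geq4$. It is sliced by the level sets $\Sigma_t$ of a smooth function $t$ with $dt\ne0$, and these carry data $(\gamma_{ij},K_{ij})$ that are smooth on $M$. Thus $M$ may be a spacetime or a sequence of initial data labelled by $t$. Causal terms refer to the first case. Smooth local coordinates of the form $(t,x)$ are called *adapted*.

A *tube* is a connected topological $n$-manifold $\mathcal H$, without boundary, mapped continuously into $M$. It is *graphical* if each point has a neighbourhood mapped homeomorphically onto a graph
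$$\{t=f(x):x\in B\},\qquad B\subset\mathbb R^n\text{ a ball},$$
with $f$ continuous, in some adapted coordinates. It is *Lipschitz* if $f$ can be taken Lipschitz. The coordinates may change from point to point, and self-intersections are allowed. Every $C^1$ immersed hypersurface is Lipschitz, whatever its signature: take $\partial_t$ transverse to it. So is every achronal hypersurface: take $\partial_t$ timelike.

The level sets of $t$ on $\mathcal H$ are its *cuts*. A time $c$ is *regular* if, near each point of its cut, the tube is smooth and transverse to $\Sigma_c$. Otherwise it is *singular*. We call $\mathcal H$ a *MOTS-worldtube* if:

1. regular times are dense, and the components of their cuts are MOTS;
2. no cut contains an open subset of $\mathcal H$;
3. the connected components of all cuts are compact.

For smooth $\mathcal H$, the density in condition 1 follows from Sard's theorem. Condition 2 forbids joining the horizons by simply filling in a region of a slice. Together they make the regular cuts dense in $\mathcal H$. No regularity of the singular cuts is assumed.

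We need two substitutes for stability. Let $A$ be the second fundamental form of a regular cut in its slice. Let $v$ be its normal speed in adapted coordinates, so that $\partial_t+vs$ is tangent to $\mathcal H$. We always work in relatively compact coordinate regions.

**Lemma 1.** *Suppose that $u=|v|\geq v_0>0$ on a piece $S$ of a regular cut of a MOTS-worldtube. Then*
$$\big|\Delta u+|A|^2u\big|\le C|\nabla u|+C(1+|A|)\,u, \tag{1}$$
*and, for every $\eta\in C_c^\infty(S)$,*
$$\int_S\big(|A|^2-C|A|-C\big)\eta^2\le\int_S\big(|\nabla\eta|+C|\eta|\big)^2. \tag{2}$$
*The constant $C$ depends only on $v_0$ and on local bounds for the data.*

*Proof.* Along a sequence of nearby regular times, the outer normals converge to a unit normal of the given component, which we take as $s$. Differentiating $\theta_+=0$ along the tube gives
$$Lv+W=0,\qquad Lv=-\Delta v+X\cdot\nabla v-(|A|^2+b)v. \tag{3}$$
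Here $L$ is the stability operator, that is, the variation of $\theta_+$ under the displacement $vs$ with the data fixed. Its coefficients $X$ and $b$ involve only $K_{ij}$, its first derivatives, the Ricci tensor of the slice and $s$, so they are bounded.

The term $W$ is the variation of $\theta_+$ with the surface fixed and the data changing. In coordinates $\theta_+$ is affine in the second derivatives of the surface, so $|W|\le C(1+|A|)$. Since $1\le u/v_0$, we obtain (1).

Multiply (1) by $\eta^2/u$, put $w=\log u$ and integrate by parts. The left side of (2) is then at most
$$\int_S\big(2\eta\nabla\eta\cdot\nabla w+C\eta^2|\nabla w|-\eta^2|\nabla w|^2\big).$$
Completing the square gives (2). ∎

The second estimate allows $v$ to vanish. It concerns an isolated singular time, in the following local setting.

**(I)** The function $f$ is continuous on a ball $B$ centred at $0$, with $f(0)=0$ and $\gamma_{ij}(0,0)=\delta_{ij}$. Every nonzero time is regular for its graph, and the cuts at those times satisfy $|H|\le\Lambda$.

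The bound on $H$ holds whenever $\theta_+$ is bounded. For a component $V$ of $\{f\neq0\}$ and $\tau>0$, put
$$V^\tau=V\cap\{|f|>\tau\},\qquad S^\tau=V\cap\{|f|=\tau\}.$$
The hypersurface $S^\tau$ is smooth and closed in $B$. Level sets of $f$ are disjoint, so they move monotonically, and $V^\tau$ lies locally on one side of $S^\tau$.

**Lemma 2.** *In setting (I), every nonnegative $\phi\in C^1_c(B_r)$ satisfies*
$$\int_{S^\tau}\phi\,dS\le(1+\epsilon(r))\int_{V^\tau}\big(|d\phi|+\Lambda\phi\big)\,dx. \tag{4}$$
*Measures and norms are Euclidean, and $\epsilon(r)\to0$ as $r\to0$, uniformly in $V$, $\tau$ and $\phi$.*

*Proof.* Let $a(\tau)=\int_{S^\tau}\phi\,dS_\gamma$, computed with the metric of the corresponding slice. It vanishes for $\tau>\sup_{B_r}|f|$. The first variation of area gives
$$|a'|\le Ca+\int_{S^\tau}|v|\big(|d\phi|_\gamma+\Lambda\phi\big)\,dS_\gamma,$$
where $Ca$ accounts for $\partial_t\gamma_{ij}$.

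Integrate downwards in $\tau$ with Gronwall's inequality. The level sets sweep each point of $V^\tau$ exactly once, so the area formula turns $|v|\,dS_\gamma\,d\tau$ into $\sqrt{\det\gamma}\,dx$. Since $f$ is continuous, the Gronwall factor tends to $1$ and the metrics tend to $\delta_{ij}$ as $r\to0$. ∎

## Results

We first bound the curvature of the cuts. We use the stable Bernstein theorem: *for $3\le n\le7$, a complete, connected, two-sided, stable minimal immersed hypersurface in $\mathbb R^n$ is a hyperplane.* The physical case $n=3$ is classical [16]. The cases $n=4,5,6$ are in [17], and $n=7$ is in the recent preprint [18].

**Proposition 1.** *Let $3\le n\le7$. Let $S_k$ be pieces of regular cuts of a MOTS-worldtube, at times tending to $0$, properly immersed in a coordinate ball $B$. Let $q_k\in S_k$ tend to its centre $0$. Then $|A|(q_k)$ is bounded if either*

*a) $|v|\ge v_0>0$ on all the $S_k$, or*

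*b) the $S_k$ are nonzero level sets in setting (I).*

*Proof.* Suppose that $|A|(q_k)\to\infty$, and normalize $\gamma_{ij}(0,0)=\delta_{ij}$. Put $r_k=|A|(q_k)^{-1/2}$. Let $p_k$ maximize
$$|A|(x)\,\big(r_k-|x-q_k|\big)$$
on the part of $S_k$ in $\bar B_{r_k}(q_k)$, and put $a_k=|A|(p_k)$. Then $p_k\to0$ and $a_k\to\infty$.

Dilate by $a_k$ about $p_k$. The dilated surfaces have $|A|=1$ at the origin and $|A|\le2$ on balls of diverging radius. The dilated data converge smoothly to $(\delta_{ij},0)$. By Schauder estimates for the MOTS equation, a subsequence converges smoothly, in the pointed sense, to a complete connected two-sided minimal immersion $N$ with $|A|(0)=1$. It suffices to show that $N$ is stable, since this contradicts the Bernstein theorem.

In case a), the dilation divides each constant $C$ in (2) by $a_k$ or $a_k^2$. The limit is the stability inequality $\int_N|A|^2\eta^2\le\int_N|\nabla\eta|^2$.

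In case b), take a smooth $\eta\geq0$ supported in the interior of a compact connected smooth domain $\Omega\subset N$. Let $\Omega_k$ be the approximating domains in the dilated cuts. Each lies in some $S^\tau$. Let $\nu$ be its Euclidean unit normal pointing into $V^\tau$, and put $\Psi(y,z)=y+z\nu(y)$. By the curvature bound, $\Psi$ is a local diffeomorphism for $|z|$ below a constant independent of $k$.

Fix a small $\kappa>0$. Let $\psi$ be a smooth approximation of the indicator of
$$\{(y,z):y\in\Omega_k,\ -\delta<z<\kappa\eta(y)+\delta\},$$
and apply the dilated form of (4) to
$$\phi(x)=\sum_{\Psi(y,z)=x}\psi(y,z).$$
For small $\delta$, depending on $k$, the face $z=-\delta$ is mapped outside $\overline{V^\tau}$ and does not contribute to the right side. The lateral face has area $O(\delta)$. Removing the smoothing and letting $\delta\to0$, we find
$$\operatorname{Area}(\Omega_k)\le(1+o(1))\big[\operatorname{Area}(\text{graph of }\kappa\eta\text{ over }\Omega_k)+O(\Lambda/a_k)\big].$$

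In the limit, the normal graph of $\kappa\eta$ over $\Omega$ has area at least that of $\Omega$, for all small $\kappa>0$. The second variation of $N$ is therefore nonnegative on nonnegative functions. Replacing $\eta$ by $|\eta|$ and approximating, it is nonnegative on all test functions. ∎

This already restricts pinching, with no assumption on the tube at the pinch itself.

**Corollary 1.** *Let $3\le n\le7$, and let a smooth tube transverse to the slices be foliated by closed MOTS in those slices. If their curvature diverges along points converging to an event $p$ of spacetime, then the tube is timelike at points arbitrarily close to $p$.*

*Proof.* Choose $\partial_t$ timelike near $p$. By Proposition 1a), $v\to0$ along some sequence of points converging to $p$. At those points the tangent vector $\partial_t+vs$ is eventually timelike. ∎

We can now prove the main result.

**Theorem 1.** *Let $3\le n\le7$. Let $\mathcal H$ be a MOTS-worldtube that is either Lipschitz, or graphical with isolated singular times.*

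*i) The components of all cuts, singular ones included, are smooth closed hypersurfaces of their slices. They are the leaves of a continuous foliation of $\mathcal H$.*

*ii) The leaves that are two-sided in $\mathcal H$ are MOTS diffeomorphic to one manifold $\mathcal S$. Topologically, $\mathcal H$ is $\mathcal S\times\mathbb R$, or an $\mathcal S$-bundle over a circle, or $\mathcal S\times\mathbb R$ with one or both ends closed by a one-sided leaf.*

*iii) If $\mathcal H$ is smooth and tangent to a slice at a point, it is tangent along the whole leaf through that point. If that leaf is two-sided, it is marginally stable.*

*In particular, no connected compact piece of $\mathcal H$ between two regular times has $\mathcal S_1$ and $\mathcal S_2$ in its initial cut and $\mathcal S_{co}$ in its final cut.*

*Proof. Step 1: local product structure.* Work in a graph chart around a point $p$. If $f$ is Lipschitz, then $|v|=1/|df|_\gamma$ is bounded below on regular cuts. Under the other hypothesis, either $p$ lies on a regular cut or we are in setting (I). By smoothness at a regular cut, and by Proposition 1 otherwise, the regular cuts have uniformly bounded curvature near $p$.

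These cuts are embedded and mutually disjoint in the chart. Their tangent planes at points a distance $d$ apart therefore make an angle $O(\sqrt d)$, since otherwise two sheets would cross. After a rotation, we obtain a cylinder
$$\mathcal C=\{(y,z):|y|<\rho,\ |z|<\rho\}$$
centred at $p$ with the following property. Each point of a regular cut in $\mathcal C$ lies on a graph $z=h(y)$, $|y|<\rho$, contained in that cut and of slope at most $1/2$. Any two such graphs coincide or are disjoint. For small $\rho$, Schauder estimates bound all their derivatives uniformly.

Add to this family all its smooth limits. The enlarged family is totally ordered, and $f$ is constant on each member. It covers $\mathcal C$, because regular cuts are dense. The members with $|h(0)|<\rho/2$ stay inside $\mathcal C$.

Two distinct such members $h_1\le h_2$ cannot touch. If they did, every member between them would pass through the contact point. Then $f$ would be constant on the nonempty open set $\{h_1<z<h_2\}$, contrary to condition 2.

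These members can thus be labelled by $\sigma=h(0)$. By compactness and uniqueness, $h_\sigma$ depends continuously on $\sigma$ in the smooth topology. The map $(y,\sigma)\mapsto(y,h_\sigma(y))$ is a homeomorphism onto a neighbourhood of $p$, which we call a box. In it,
$$t=F(\sigma),\qquad F\text{ continuous and constant on no interval}. \tag{5}$$
By (5), the graphs, or plaques, are exactly the connected components of the cuts within the box. The boxes are therefore compatible and define a continuous foliation with smooth leaves. Each leaf has compact closure by condition 3.

*Step 2: holonomy.* A holonomy germ $g$ at $\sigma_0$ satisfies $F\circ g=F$. Suppose that $g$ is increasing and is not the identity. Replacing $g$ by its inverse if necessary, there is a $\sigma$ with $g(\sigma)$ strictly between $\sigma_0$ and $\sigma$. The iterates of the interval between $g(\sigma)$ and $\sigma$ shrink to a fixed point. Then $F$ is constant on that interval, contrary to (5).

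Thus two-sided leaves have trivial holonomy, and one-sided leaves have holonomy of order two. By Reeb's local stability theorem [19], a compact two-sided leaf has a neighbourhood foliated as a product. A compact one-sided leaf has a twisted interval bundle as a neighbourhood, whose other leaves are two-sided double covers of it.

*Step 3: global structure.* The union $G$ of the compact two-sided leaves is open and contains the regular cuts. Let $U$ be a component of $G$. By Step 2 it is a bundle over a connected one-manifold, with a compact leaf $\mathcal S$ as fibre. If the base is a circle, then $U$ is compact and equals $\mathcal H$. Otherwise $U\cong\mathcal S\times\mathbb R$, with a proper projection $\pi:U\to\mathbb R$.

Let $J$ be a compact transverse segment in a box. On each component of $J\cap U$ the function $\pi$ is locally injective, hence strictly monotone. A component that contains no endpoint of $J$ is mapped onto $\mathbb R$, by properness. It therefore meets the compact leaf $\pi^{-1}(0)$, which meets $J$ only finitely often. So $J\cap U$ has finitely many components, and $J\cap\partial U$ is finite.

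It follows that a leaf in $\partial U$ has locally finitely many plaques. Having compact closure, it is compact. It does not belong to $G$, so it is one-sided. Its twisted neighbourhood, with the leaf removed, is a connected subset of $G$ meeting $U$. That set lies in $U$ and fills one of its two ends.

Hence there are at most two such leaves, and $\bar U$ is open. By connectedness, $\bar U=\mathcal H$.

The space of leaves is thus an interval or a circle. By (5), each component of a cut is a single leaf. Nearby two-sided leaves are smoothly close, hence diffeomorphic. Each is a smooth limit of regular leaves, whose outer normals subconverge, so each is a MOTS. This proves i) and ii). A connected union of leaves is bounded by at most two leaves, which gives the final assertion of the theorem.

*Step 4: tangencies.* Let $\mathcal H$ be smooth, and take $f$ smooth. On the regular plaques of a box, $u=1/|df|_\gamma$ satisfies (1) with $A$ bounded. Harnack's inequality gives
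$$\sup|df|\le C\inf|df|$$
on each regular plaque of a smaller box, with $C$ uniform. By continuity this holds on all its plaques. The tangency set $\{df=0\}$ is therefore open and closed in each leaf.

Suppose that a two-sided leaf $S$ is tangent, and let regular leaves $S_k$ converge to it. Measure their speeds $v_k$ relative to one vector field $T$ with $T(t)=1$. Then $m_k=\min|v_k|\to\infty$, and $|v_k|/m_k$ is bounded by Harnack's inequality. Divide (3) by $m_k$ and pass to a subsequence using elliptic estimates. We obtain a positive function $\varphi$ on $S$ with $L\varphi=0$, for the limiting outer normal. The principal eigenvalue of $L$ is then zero [8]. ∎

The obstruction to a junction of three horizons is more general still. It requires neither a bound on the dimension nor the exact MOTS equation.

**Theorem 2.** *Let $n\ge3$ be arbitrary. In setting (I), suppose that $\{f=0\}$ has empty interior. Then the origin lies in the closure of at most two components of $\{f\ne0\}$. Thus three branches with bounded $\theta_+$ cannot meet at a point of a graphical tube at an isolated singular time, unless the cut at that time contains an open set.*

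*Proof.* Work in a ball where $\epsilon\le1$ in (4). For $x\in V^\tau$ put $m(\rho)=\operatorname{Vol}(V^\tau\cap B_\rho(x))$. Radial test functions give
$$\operatorname{Area}(S^\tau\cap B_\rho(x))\le2(m'+\Lambda m)$$
for almost every small $\rho$. The isoperimetric inequality then yields $c\,m^{1-1/n}\le3m'+2\Lambda m$. For small $\rho$ the last term can be absorbed on the left. Integrating, and letting $\tau\to0$, we obtain
$$\operatorname{Vol}(V\cap B_\rho(x))\ge c'\rho^n \tag{6}$$
for all $x\in\bar V$ near the origin and all small $\rho$, uniformly in $V$.

By (6), only finitely many components meet a small ball about the origin. Their closures cover it, since $\{f=0\}$ has empty interior. Again by (6), the set $\{f=0\}$ has no Lebesgue density point in that ball, so it has measure zero there.

Suppose that three components have the origin in their closure. Consider two of them, and the union of all remaining components. Let $\tau\to0$ in (4), add over components, and dilate about the origin by factors tending to infinity. By compactness and lower semicontinuity of perimeter, a subsequence converges in $L^1_{\rm loc}$ to a partition $E_1,E_2,E_3$ of $\mathbb R^n$. All three sets have positive volume by (6). If $E$ is any $E_i$ or its complement, then
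$$\int\phi\,|D1_E|\le\int_E|d\phi|\,dx\qquad\text{for all }0\le\phi\in C^1_c(\mathbb R^n), \tag{7}$$
where $|D1_E|$ is the perimeter measure.

We claim that each $E=E_i$ minimizes perimeter. Let $E'$ be a competitor that agrees with $E$ outside a compact set. Let $\chi\ge0$ be a cutoff equal to $1$ near that set, and let $\zeta$ be a mollification of $1_{E'}$. Apply (7) to $E$ with $\phi=\chi(1-\zeta)$, and to its complement with $\phi=\chi\zeta$. Adding,
$$\int\chi\,|D1_E|\le\int\chi\,|d\zeta|\,dx+\int|d\chi|\,|\zeta-1_E|\,dx.$$
Removing the mollification gives $\int\chi|D1_E|\le\int\chi|D1_{E'}|$, which proves the claim.

Let $\Gamma_i$ be the support of $|D1_{E_i}|$. We use three facts about area-minimizing boundaries in $\mathbb R^n$:

- their singular sets have codimension at least seven in the boundary [20];
- a nontrivial minimizing cone contained in a half-space equals that half-space [20];
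- they are indecomposable, so their regular parts are connected [21].

A regular point of $\Gamma_1$ lies in $\Gamma_2\cup\Gamma_3$. It cannot lie in both. Otherwise the tangent cones of $E_2$ and $E_3$ there, taken along a common sequence, would both fill the half-space complementary to that of $E_1$.

By connectedness, the regular part of $\Gamma_1$ lies in one of $\Gamma_2,\Gamma_3$ and misses the other. The same holds for each index. Thus each $\Gamma_i$ meets exactly one other $\Gamma_j$ in positive area. This would divide three indices into pairs, which is impossible. ∎

Finally, the bound $n\le7$ in Proposition 1 and Corollary 1 is sharp, even in vacuum. The cone $2|y|^2=|z|^2$ in $\mathbb R^3\times\mathbb R^5$ is area-minimizing [22]. By Hardt and Simon [23], each side of it contains a smooth properly embedded minimal hypersurface $N_\pm$, met exactly once and transversally by every ray on that side. Hence $N_+\cong S^2\times\mathbb R^5$ and $N_-\cong\mathbb R^3\times S^4$.

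Define $\lambda=\pm r$ on $rN_\pm$ and $\lambda=0$ on the cone. This function is continuous, and is a smooth submersion off the cone. Choose smooth functions $\beta_j$ that vanish on $[-1/j,1/j]$ and have positive derivative elsewhere. Each $\beta_j\circ\lambda$ is smooth, and so is
$$f=\sum_jc_j\,\beta_j\circ\lambda$$
if the constants $c_j>0$ decrease fast enough.

The graph $t=f(x)$ is then a smooth hypersurface of nine-dimensional Minkowski spacetime, spacelike near the origin. In the standard slicing its nonzero cuts are dilates of $N_\pm$, so they have $\theta_+=0$. Their curvature diverges at the origin, and their topology changes at $t=0$. Products with Euclidean factors cover $n>8$.

## Conclusions and perspectives

The question raised in [2] has a negative answer. No slicing joins the horizons of a coalescing binary into a single smooth MOTS-worldtube, and the smooth version of the conjecture in [1] is false. The same holds for every smooth sequence of initial data. This part of the findings of [2] therefore depends neither on the special form of Bowen–York data nor on the use of snapshots in place of an evolution.

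The part of the picture that concerns Apparent Horizon jumps survives. A smooth worldtube can turn around in time, but on a two-sided leaf it does so only along a whole marginally stable MOTS. Consequently, where two unstable MOTS annihilate, as in [6], the family may be smooth but the tube it sweeps is not a smoothly immersed hypersurface.

Our results have three limitations. First, they assume that the data and the slicing are smooth at the junction, so they say nothing about punctures or spacetime singularities. Second, the nine-dimensional example has noncompact cuts, and we have not decided whether closed MOTS can change topology along a smooth tube when $n\ge8$. Third, singular junctions such as the cusp of [4, 5] are neither excluded nor constructed here.

The results do say how singular such a junction must be. In $3+1$ dimensions, a pair-of-pants MOTS-worldtube with isolated singular times must contain a point near which it is not a continuous graph in any adapted coordinates. Any pinch at which the curvature diverges must be approached by timelike parts of the horizon. Flow equations relating the progenitors to the remnant must therefore be supplemented by matching conditions at the junction, such as the jumps of mass and multipoles studied numerically in [5].

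## References

1. S. A. Hayward, *Dynamics of black holes*, arXiv:0810.0923.
2. J. L. Jaramillo, M. Ansorg and N. Vasset, *Application of initial data sequences to the study of Black Hole dynamical trapping horizons*, arXiv:1103.6180.
3. B. Szilágyi, D. Pollney, L. Rezzolla, J. Thornburg and J. Winicour, Class. Quantum Grav. **24**, S275 (2007); P. Mösta, L. Andersson, J. Metzger, B. Szilágyi and J. Winicour, arXiv:1501.05358.
4. D. Pook-Kolb, O. Birnholtz, B. Krishnan and E. Schnetter, arXiv:1903.05626 and arXiv:1907.00683.
5. S. Kastha, S. Vretinaris, D. Pook-Kolb and B. Krishnan, arXiv:2605.10874.
6. D. Pook-Kolb, R. A. Hennigar and I. Booth, arXiv:2104.10265.
7. F. Elizondo Lopez and I. Booth, arXiv:2610.37938.
8. L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. **12**, 853 (2008).
9. L. Andersson, M. Mars, J. Metzger and W. Simon, Class. Quantum Grav. **26**, 085018 (2009).
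10. I. Booth, G. Cox and C. M. Okpala, arXiv:2605.30458; Y.-C. Xie and V. Prasad, arXiv:2609.11819.
11. L. Andersson and J. Metzger, J. Differential Geom. **84**, 231 (2010).
12. B. Solomon, Comment. Math. Helv. **61**, 67 (1986).
13. A. Backus, arXiv:2311.01541.
14. M. Eichmair, J. Differential Geom. **83**, 551 (2009).
15. G. J. Galloway and R. Schoen, Commun. Math. Phys. **266**, 571 (2006).
16. M. do Carmo and C. K. Peng, Bull. Amer. Math. Soc. **1**, 903 (1979); D. Fischer-Colbrie and R. Schoen, Comm. Pure Appl. Math. **33**, 199 (1980); A. V. Pogorelov, Dokl. Akad. Nauk SSSR **260**, 293 (1981).
17. O. Chodosh and C. Li, Acta Math. **233**, 1 (2024); O. Chodosh, C. Li, P. Minter and D. Stryker, arXiv:2401.01492; L. Mazet, arXiv:2405.14676.
18. H. Hong, H. Li and G. Wang, *The stable Bernstein theorem in $\mathbb R^7$*, arXiv:2609.15720.
19. A. Candel and L. Conlon, *Foliations I*, Amer. Math. Soc. (2000).
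20. E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser (1984).
21. E. Bombieri and E. Giusti, Invent. Math. **15**, 24 (1972).
22. P. Simões, Bull. Amer. Math. Soc. **80**, 488 (1974); G. Lawlor, Mem. Amer. Math. Soc. **91**, no. 446 (1991).
23. R. Hardt and L. Simon, J. Reine Angew. Math. **362**, 102 (1985).
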